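\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}[1]{\mathsf{#1}}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Convex sets in a fixed dimension]
{Sublattices of lattices of convex sets in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\Omega\subseteq\RR^n$, let $\Co(\RR^n,\Omega)$ be the lattice of traces of convex sets on $\Omega$. We prove that for each fixed $n\geq3$, no algorithm decides whether a finite lattice embeds into some $\Co(\RR^n,\Omega)$, whether or not $\Omega$ is required to be finite. We also prove that for $n\geq3$, the lattice $\Co(\FF^n)$ of convex sets over a totally ordered division ring has the same universal theory as $\Co(\QQ^n)$ only if $\FF=\QQ$, and that for $n\geq4$, the universal theories of $\Co(\QQ^n)$ and $\Co(\RR^n)$ are $\Pi^1_1$-complete. Finally, the bounded closed convex subsets of a Banach space form a join-semidistributive lattice. This settles, in the negative, two problems of Wehrung and Semenova and a description problem of Adaricheva.
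\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Embedding theorems for lattices usually take one of two forms. A class of concrete lattices may be universal, as partition lattices are by the theorems of Ph.\,M. Whitman~\cite{Wh} and of P. Pudl\'ak and J. T\r{u}ma~\cite{PT}. Otherwise, one hopes to single out its sublattices by explicit laws, as M.\,V. Semenova and F. Wehrung did for lattices of order-convex sets~\cite{SW}. We shall see that convex sets in a fixed dimension $n\geq3$ admit a theorem of neither form.

When the dimension may vary, there are strong universality results. Wehrung and Semenova proved in~\cite{WS} that the lattices of convex subsets of vector spaces contain all lattices, and that the lattices
\[
\Co(\RR^n,\Omega)=\{X\cap\Omega\mid X\subseteq\RR^n\text{ convex}\},
\]
with $\Omega$ finite, contain all finite lower bounded lattices. The latter class had been proposed by K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov~\cite{AGT} as a universal class for finite join-semidistributive lattices. The representation theorem of K. Kashiwabara, M. Nakamura, and Y. Okamoto~\cite{KNO} exhibits every finite convex geometry as a principal filter of a lattice in this class. Together with \cite[Theorem~1.11]{AGT}, it shows that a finite lattice embeds into a finite $\Co(\RR^n,\Omega)$, for \emph{some} $n$, iff it is join-semidistributive.

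Fixing $n$ imposes further laws. A. Huhn~\cite{Hu} and G.\,M. Bergman~\cite{Be} derived identities from the theorems of Carath\'eodory and Helly. Adaricheva~\cite{Ad} found the stronger $n$-Carousel Rule, and she raised, in the concluding section of that paper, the following question:
\begin{quote}\em
For a given $n$, which finite convex geometries embed into a lattice of the form $\Co(\RR^n,\Omega)$?
\end{quote}
The corresponding question with ``isomorphic to'' in place of ``embed into'' is the Edelman--Jamison problem. It is decidable, and it is complete for the existential theory of the reals, see U. Hoffmann and K. Merckx~\cite{HM} and the earlier work~\cite{AW}. Our main result (Theorem~\ref{T:Main}) shows that embeddings behave quite differently:
\begin{quote}\em
For every $n\geq3$, it is undecidable whether a finite lattice, or even a finite atomistic convex geometry, embeds into some $\Co(\RR^n,\Omega)$. This holds both for finite and for arbitrary $\Omega$.
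\end{quote}
Consequently, the size of a smallest finite $\Omega$ has no computable bound, and no recursively enumerable list of first-order laws describes the sublattices of the finite lattices $\Co(\RR^n,\Omega)$ (Corollary~\ref{C:NoLaws}).

The proof is a reduction from Hilbert's tenth problem, and it has to overcome two obstacles. First, lattice relations in $\Co(\RR^n,\Omega)$ cannot force an element to be a point, because a finite $\Omega$ can be doubled by a small translation. So all our conditions must tolerate errors. In Sections~\ref{S:Frames} and~\ref{S:Cert} we show how to locate sets, with any prescribed accuracy, by a bounded number of auxiliary points. In Section~\ref{S:Count} we use this to make a convex set contain an approximate orbit of a contraction, from which integers can be read.

Second, the sets that carry this orbit have unboundedly many points, while the lattice that we embed must have bounded size. We must therefore keep the lattice operations from telling these points apart. In Section~\ref{S:Exist} we arrange that every convex hull which occurs contains each of these sets or misses it altogether. The main theorem follows in Section~\ref{S:Main}.

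In Section~\ref{S:Univ} we turn to the lattice $\Co(\FF^n)$ of all convex sets over a totally ordered division ring $\FF$. Problem~5 of~\cite{WS} asks whether its universal theory is that of $\Co(\QQ^n)$, as is the case for $n=1$. The answer is negative for every $n\geq2$, and we obtain more (Theorems~\ref{T:Field} and~\ref{T:Pi11}):
\begin{quote}\em
For $n\geq3$, the two universal theories agree only if $\FF=\QQ$. For $n\geq4$, the universal theories of $\Co(\QQ^n)$ and $\Co(\RR^n)$ are $\Pi^1_1$-complete.
\end{quote}
Section~\ref{S:Banach} gives a negative answer to Problem~4 of~\cite{WS}, about Banach spaces. Section~\ref{S:Pbs} lists the cases that our method leaves open.

The \emph{full} first-order theories of various structures of convex sets are known to be undecidable, see A. Grzegorczyk~\cite{Gr} and M. Tressl~\cite{Tr}. Those results allow alternating quantifiers, which embeddings do not respect. We borrow two ideas from elsewhere. Sections~\ref{S:Frames} and~\ref{S:Cert} adapt von Staudt's constructions and the perturbation argument used in N.\,E. Mn\"ev's universality theorem~\cite{Mn,Sh}. Placing the steps of a computation on a parabola, so that convex combinations cannot imitate them, is a device used by D. Monniaux~\cite{Mo} for polyhedral invariants of programs.

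\section{Basic concepts}\label{S:Basic}

We write $\conv X$ for the convex hull of $X$, and $B(x,\delta)$ for an open Euclidean ball. The polytopes of $\FF^n$, including $\es$, form a sublattice $\KK(\FF^n)$ of $\Co(\FF^n)$. Observe that $\Co(\RR^n)=\Co(\RR^n,\RR^n)$. A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$. Every $\Co(\RR^n,\Omega)$ with $\Omega$ finite has this property, and every finite atomistic lattice with this property is a convex geometry, see~\cite{AGT}.

A subset of $\RR^N$ is \emph{definable} if it is given by a first-order formula of ordered fields, without parameters. By A. Tarski's theorem~\cite{Ta}, quantifiers can be eliminated effectively from such formulas; in particular, the truth of sentences is decidable. By Yu.\,V. Matiyasevich's theorem~\cite{Ma}, it is undecidable whether an integer polynomial has a zero in positive integers.

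\begin{lemma}\label{L:Scalars}
Let $\FF_0$ be a commutative subfield of a totally ordered division ring $\FF$. Then taking convex hulls over $\FF$ is a lattice embedding of $\Co(\FF_0^n)$ into $\Co(\FF^n)$, and the hull of $X\in\Co(\FF_0^n)$ meets $\FF_0^n$ in $X$.
\end{lemma}

\begin{proof}
Joins are clearly preserved. For the other assertions it suffices to consider polytopes, as every convex set is a directed union of polytopes. Membership in a polytope with vertices in $\FF_0^n$ is the solvability of a system of linear inequalities with coefficients in $\FF_0$, written on the right. Fourier--Motzkin elimination is valid in every totally ordered right $\FF_0$-vector space. Hence the polytope is described by the same inequalities over $\FF_0$ and over $\FF$, and the same implications hold between such systems.
\end{proof}

Let $\Sigma(o,x;a_0,\dots,a_n)$ denote the following system of lattice relations:
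\[
o\leq a_i,\qquad x\leq\bigvee_ja_j,\qquad x\wedge\bigvee_{j\neq i}a_j=o
\qquad(0\leq i\leq n).
\]
It holds if $o=\es$, the $a_i$ are the vertices of an $n$-simplex, and $x$ is an interior point. Here and below, we identify points with singletons.

\begin{lemma}\label{L:Hollow}
Suppose that $\Sigma(O,X;A_0,\dots,A_n)$ holds in $\Co(\RR^n,\Omega)$, with $X\neq O$. Then $O=\es$, the $A_i$ are nonempty, and $X$ lies in the interior of $\conv\{a_0,\dots,a_n\}$ for \emph{every} choice of points $a_i\in A_i$.
\end{lemma}

\begin{proof}
Let $x\in X\setminus O$. It lies in the convex hull of all the $A_i$, but not in that of any $n$ of them. By Carath\'eodory's theorem, it is interior to a simplex with vertices $b_i\in A_i$. Let $a_0\in A_0$. Following the ray from $a_0$ through $x$, we see that $x$ lies in the hull of $a_0$ and a facet of this simplex. That facet must be the one opposite to $b_0$. So $b_0$ may be replaced by $a_0$, and then every $b_i$ by any $a_i\in A_i$. A point of $O$ could serve as both $a_0$ and $a_1$, hence $O=\es$.
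\end{proof}

For $x\in\FF^n$ we put $\tilde x=(1,x)$. A matrix $M\in\mathrm{GL}_{n+1}(\RR)$ is \emph{admissible} on $Y\subseteq\RR^n$ if for every $y\in Y$, the vector $M\tilde y$ is a positive multiple of some $\tilde z$. We then say that $M$ \emph{carries} $y$ to $z$. In that case $M$ is admissible on $\conv Y$, and the induced map on $\conv Y$ is one-to-one and preserves convex hulls.

\section{Frames and constructions}\label{S:Frames}

In this section, $\FF$ is an ordered field and $n\geq2$. A \emph{frame} consists of the vertices $e_0,\dots,e_n$ of an $n$-simplex $\Delta\subset\FF^n$ and an interior point $u$ of $\Delta$. There is a unique linear automorphism $G$ of $\FF^{n+1}$ that sends the $\tilde e_i$ to positive multiples of the standard basis vectors and $\tilde u$ to $(1,\dots,1)$. A point $x$ has \emph{coordinates} $\xi\in\FF^n$ if $G\tilde x$ is a positive multiple of $\tilde\xi$.

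Coordinates identify the nonnegative orthant with $\Delta$ minus the facet opposite to $e_0$. The point $e_0$ becomes the origin, $u$ becomes $(1,\dots,1)$, and $e_i$, for $i\geq1$, becomes the point at infinity of the $i$th half-axis. The \emph{cube} of the frame is the set of points with coordinates in $[0,1]^n$.

A \emph{construction} is a finite list of instructions. Each of them names $n$ families of $n$ earlier points, and asks for the common point of the $n$ hyperplanes that they span. It is \emph{well defined} at given initial points if all these families are affinely independent and the common point always exists and is unique.

\begin{lemma}\label{L:Staudt}
From an integer polynomial $f$ in the coordinates of points $x_1,\dots,x_N$, one can compute a construction with the following property. For every frame and all $x_i$ with nonnegative coordinates, it is well defined, it stays in $\Delta$, and it produces two points with coordinates $(s,\dots,s)$ and $(t,\dots,t)$ such that $s-t$ is a positive multiple of the value of $f$.
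\end{lemma}

\begin{proof}
We shall only intersect hyperplanes with lines $ab$ such that, for an index $i$ known in advance, $a$, $b$, and the $e_j$ with $j\neq0,i$ are affinely independent. Such a line is the intersection of the $n-1$ hyperplanes spanned by $a$, $b$, and all but one of these $e_j$.

Call a number \emph{available} if it is a coordinate of a point already obtained. If $s$ is the $i$th coordinate of $x$, then $x$ and the $e_j$ with $j\neq0,i$ span the hyperplane $\xi_i=s$. This meets the line $e_0u$ at $(s,\dots,s)$, so we can span all hyperplanes $\xi_j=s$. Intersecting them with lines through $e_j$, we obtain any point whose coordinates are available.

The line through $(1,0,0,\dots)$ and $(0,1,0,\dots)$ meets the hyperplane through $e_0,u,e_3,\dots,e_n$ at $(\frac12,\frac12,0,\dots)$. The line through $(0,s,0,\dots)$ and $(1,t,0,\dots)$ meets the hyperplane $\xi_1=\theta$ at a point with second coordinate $(1-\theta)s+\theta t$. Hence we can form products and arithmetic means of available numbers. Write $f=f^+-f^-$, where $f^+$ and $f^-$ have nonnegative coefficients. Then we can obtain $s=2^{-d}f^+$ and $t=2^{-d}f^-$ for a suitable $d$.
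\end{proof}

\section{Certificates}\label{S:Cert}

A \emph{pattern} on $N$ points is a nonempty set $R$ of pairs $(i,J)$, where $J$ is an $(n+1)$-element subset of $\{1,\dots,N\}$ and $i\in\{1,\dots,N\}\setminus J$. A family $x\in(\RR^n)^N$ \emph{obeys} $R$ if $x_i$ is interior to $\conv\{x_j\mid j\in J\}$ for all $(i,J)\in R$. This is an open condition.

\begin{definition}\label{D:Cert}
Let $S$ be a definable set of pairs $(y,\delta)$, with $y\in(\RR^n)^k$ and $\delta>0$. A pattern $R$ on $k+m$ points is a \emph{certificate} for $S$ if for every $c\in(\RR^n)^m$ there are $(y^*,\delta^*)\in S$ and $M\in\mathrm{GL}_{n+1}(\RR)$ with the following property: whenever $(y,c)$ obeys $R$, the matrix $M$ carries each $y_i$ into $B(y_i^*,\delta^*)$.
\end{definition}

By Tarski's theorem, one can decide whether a pattern is a certificate for $S$. In the next result it matters that $m$ does not depend on the accuracy $\delta$, and that the auxiliary points can be confined to any ball.

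\begin{proposition}\label{P:Cert}
From a formula defining $S$, one can compute an integer $m$ such that for every $(y,\delta)\in S$ and every open ball $U$, there is $c\in(U\cap\QQ^n)^m$ such that $(y,c)$ obeys some certificate for $S$.
\end{proposition}

\begin{proof}
\emph{Step 1: enclosing the points $y_i$.} We use a frame and $2n^2k$ \emph{free points}, arranged in $n$-tuples, with $2n$ tuples attached to each $i\leq k$. Let $\xi$ be the list of their coordinates. Denote by $K_i(\xi)$ the cone of all $v\in\RR^{n+1}$ such that $\det(\tilde\alpha_1,\dots,\tilde\alpha_n,v)>0$ for the coordinates $\alpha_1,\dots,\alpha_n$ of each tuple attached to $i$. Let $\Theta(\xi)$ be the statement
\begin{quote}
there are $(y^*,\delta^*)\in S$ and $M\in\mathrm{GL}_{n+1}(\RR)$ such that, for all $i$, every vector of $MK_i(\xi)$ is a positive multiple of some $\tilde z$ with $z\in B(y_i^*,\delta^*)$.
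\end{quote}
By quantifier elimination, we compute finitely many nonzero integer polynomials $f_j$ whose signs at $\xi$ determine the truth of $\Theta(\xi)$. We concatenate the constructions given for them by Lemma~\ref{L:Staudt}. So far, everything depends on $S$ only.

Now let $(y,\delta)$ and $U$ be given, and choose a frame in $U$. Among the hyperplanes through $y_i$, those meeting the interior of the cube form a nonempty open set. Choose $n$ of them with independent normals, and shift each slightly to both sides. The resulting $2n$ hyperplanes bound a polytope inside $B(y_i,\delta)$ with $y_i$ in its interior. Span them by free points interior to the cube, ordered so that $G\tilde y_i\in K_i(\xi)$. As the polytope is bounded, $G^{-1}K_i(\xi)$ is the cone over its interior. So $\Theta(\xi)$ holds, with $M=G^{-1}$. All this survives a small perturbation of the free points, hence we may assume that $f_j(\xi)\neq0$ for all $j$. Let $x_1,\dots,x_N$ be the points produced by the construction.

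\smallskip
\emph{Step 2: replacing incidences by signs.} Put $C(a)=\{a\}$ for the points of the frame and the free points. For $\nu=N,N-1,\dots,1$, choose a set $C(x_\nu)\subset U$ of $2^n$ points close to $x_\nu$, one in each open orthant bounded by the $n$ hyperplanes that define $x_\nu$. At each stage we take the new points close enough, in view of the choices already made, to ensure the following.
\begin{itemize}
\item[(a)] A nonzero determinant $\det(\tilde a_0,\dots,\tilde a_n)$ of initial or constructed points keeps its sign when each $a_i$ is replaced by any point of $C(a_i)$.
\item[(b)] The same holds for $\det(\tilde a_1,\dots,\tilde a_n,\tilde b)$, where the $a_i$ span one of the hyperplanes defining $x_\nu$ and $b\in C(x_\nu)$ is kept fixed.
\end{itemize}
Let $C$ be the indexed family of the points of all the sets $C(a)$. Consider the nonzero determinants formed from $n$ points of $C$ and one more point of $C$ or $y$. Let $(y',C')$ be any family in which these determinants have the same signs as in $(y,C)$, up to a common factor $\pm1$.

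Then $C'$ contains a frame, with automorphism $G'$, and free points with positive coordinates $\xi'$. Moreover, $G'\tilde y'_i\in K_i(\xi')$. Carry out the construction on these points, obtaining $x'_1,\dots,x'_N$. We claim that $x'_\nu\in\conv C'(x_\nu)$. If this holds for the earlier points, then, by (b) and the multilinearity of determinants, $C'(x_\nu)$ has a point in each open orthant bounded by the hyperplanes that define $x'_\nu$. No hyperplane separates such a set from the apex $x'_\nu$, and the claim follows.

By (a) and multilinearity, the nonzero determinants of initial and constructed points keep their signs, up to the common factor. With the notation of Lemma~\ref{L:Staudt}, the sign of $f_j$ is read by comparing the determinant of $(s,\dots,s)$, $(t,\dots,t)$, $e_2,\dots,e_n$ with that of $e_0,\dots,e_n$. So $f_j(\xi')$ and $f_j(\xi)$ have the same sign, and $\Theta(\xi')$ holds. If $(y^*,\delta^*)$ and $M$ witness this, then $MG'$ carries each $y'_i$ into $B(y^*_i,\delta^*)$. These witnesses depend on $C'$ only.

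\smallskip
\emph{Step 3: replacing signs by a pattern.} Any two affine bases in $C$ are linked by a sequence of exchanges of one point. So it suffices to record, for each hyperplane $H$ spanned by points $a_1,\dots,a_n$ of $C$ and all points $b$, $b'$ of $C$ or $y$ outside $H$, whether $b$ and $b'$ lie on the same side of $H$.

If they do, add a point near the barycenter of the $a_i$ that is interior to both $\conv\{a_1,\dots,a_n,b\}$ and $\conv\{a_1,\dots,a_n,b'\}$. In any family, these two containments force $b$ and $b'$ to lie strictly on the same side. If they do not, add points $d$ and $d'$ near $a_n$, on the sides of $b$ and $b'$ respectively, such that $a_n$ is interior to $\conv\{a_1,\dots,a_{n-1},d,d'\}$. This containment forces $d$ and $d'$ to lie on opposite sides, and we treat the pairs $b,d$ and $b',d'$ as before.

Let $c$ consist of $C$ and the added points, all of which can be taken in $U$. By Step~2, the containments just listed form a certificate for $S$. The length of $c$ has a bound $m$ computable from the construction. We pad $c$ to length $m$, and move its points slightly to make them rational.
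\end{proof}

\section{Counters}\label{S:Count}

Until the end of Section~\ref{S:Main}, we fix $n\geq3$ and put $r=2n-1$. The index $j$ of the objects $z_j$, $p_j$, $h_{j,i}$, $H_j$, $\Pi_j$, $X_j$ below is read modulo $r$. Let $P$ be an integer polynomial in $l$ variables. A \emph{layout} is a family $y$ of points of $\RR^n$, named
\[
p_j,\ h_{j,1},\dots,h_{j,n}\quad(1\leq j\leq r),\qquad
q,\qquad v_1,\dots,v_{2n-4},\qquad w_1,\dots,w_l.
\]
Let $k$ be the number of these points. Given $\delta>0$, we write $\hat x=B(x,\delta)$ and $H_j=\conv\bigcup_i\hat h_{j,i}$. One should think of $H_j$ as a thin screen, of $p_j$ as a center of projection from one screen to the preceding one, and of the $v_i$ and $w_i$ as probes through which the screen $H_0$ is watched from $q$.

Put $\gamma(s)=(s,s^2,0,\dots,0)$. If $\iota$ is the map induced by a matrix admissible on $[-2,2]^n$ and $0<\eta<1$, we put
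\[
T(s)=\iota\bigl(\gamma(s)+[-\eta,\eta]^n\bigr),\qquad\text{for }0\leq s\leq1.
\]

\begin{definition}\label{D:Counter}
A pair $(y,\delta)$ is a \emph{counter} for $P$ if there are $\iota$ and $\eta$ as above, and real numbers $\eps>0$, $\lambda$, $\sigma_i$, $t_i$ with $0<t_i<\lambda<1$ for $1\leq i\leq l$, such that the following hold.
\begin{itemize}
\item[(C1)] $\hat v_1\cap\hat q=\es$, and $H_j\cap\hat p_j=\es$ for all $j$.
\item[(C2)] If $x\in H_0$ and $\hat v_1$ meets $\conv(\{x\}\cup\hat q)$, then $x\in T(1)$.
\item[(C3)] Let $x_j\in H_j$ for $0\leq j\leq r$, with $x_j\in\conv(\{x_{j-1}\}\cup\hat p_j)$ for $1\leq j\leq r$. If $0\leq s\leq1$ and $x_r\in T(s)$, then $x_0\in T(\lambda s)$.
\item[(C4)] If $t_i\leq s\leq t_i/\lambda$ and $|s-\sigma_i|\geq\eps$, then every convex set that meets each of $T(s)$, $T(\lambda s)$, $\hat q$, $\hat v_1,\dots,\hat v_{2n-4}$ contains $\hat w_i$.
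\item[(C5)] If real numbers $s_i$ and $b_i\geq0$ satisfy $|s_i-\sigma_i|<\eps$ and
\[
1-b_i(1-\lambda)\leq s_i\leq\frac{1}{1+b_i(1-\lambda)}
\]
for all $i$, then $|P(b_1,\dots,b_l)|<1$.
\end{itemize}
\end{definition}

In (C4), it suffices to consider the hulls of finite selections. So the set $S_P$ of all counters for $P$ is definable, by a formula computable from $P$.

For a pattern $R$ on $k+m$ points, we define a system $\Gamma_R$ of lattice relations. Its variables are $\sv o$, $\sv X_1,\dots,\sv X_r$, and the \emph{point variables} $\sv x_1,\dots,\sv x_{k+m}$. The first $k$ point variables are also named $\sv p_j$, $\sv h_{j,i}$, $\sv q$, $\sv v_i$, $\sv w_i$. The system says that $\sv o$ lies below all variables, that $\Sigma(\sv o,\sv x_i;(\sv x_j)_{j\in J})$ holds for all $(i,J)\in R$, and that
\begin{equation}\label{Eq:Gamma}
\sv X_j\leq\bigvee_i\sv h_{j,i},\qquad
\sv X_j\leq\sv X_{j-1}\vee\sv p_j,\qquad
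\sv v_i\leq\sv X_0\vee\sv q,\qquad
\sv w_i\wedge(\sv X_0\vee\sv q)=\sv o
\end{equation}
for all relevant indices. A solution is \emph{proper} if no point variable takes the value of $\sv o$.

\begin{proposition}\label{P:Sound}
Let $R$ be a certificate for $S_P$. If $\Gamma_R$ has a proper solution in $\Co(\RR^n,\Omega)$, for some $\Omega\subseteq\RR^n$, then $P$ has a zero in positive integers.
\end{proposition}

\begin{proof}
We denote the variables and their values by the same letters. By Lemma~\ref{L:Hollow}, $\sv o=\es$, and every selection of points from $\sv x_1,\dots,\sv x_{k+m}$ obeys $R$. Fix a selection $c$ from the last $m$ sets. Definition~\ref{D:Cert} gives a counter $(y,\delta)$ and a matrix that carries the whole set $\sv x_i$ into $\hat y_i$, for each $i\leq k$. All sets in~\eqref{Eq:Gamma} lie in the convex hull of these $k$ sets. After applying the matrix, we may therefore assume that $\sv x_i\subseteq\hat y_i$ for $i\leq k$. The sets $C_j=\conv\sv X_j$ and $C=\conv(\sv X_0\cup\sv q)$ then satisfy
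\[
C_j\subseteq H_j,\qquad C_j\subseteq\conv(C_{j-1}\cup\hat p_j),\qquad
\sv v_i\subseteq C,\qquad\sv w_i\cap C=\es.
\]

By (C1), a point of $\sv v_1$ lies in $\conv(\{x\}\cup\hat q)$ for some $x\in C_0$. By (C2), $C_0$ meets $T(1)$. Suppose that $x_r\in C_0\cap T(s)$. By (C1), we can choose successively $x_{j-1}\in C_{j-1}$ with $x_j\in\conv(\{x_{j-1}\}\cup\hat p_j)$. By (C3), $x_0\in C_0\cap T(\lambda s)$. Hence $C_0$ meets $T(\lambda^d)$ for every integer $d\geq0$.

For each $i$, there is a positive integer $b_i$ with $t_i\leq\lambda^{b_i}\leq t_i/\lambda$. The convex set $C$ meets all the sets listed in (C4) for $s=\lambda^{b_i}$, but it does not contain $\hat w_i$. Thus $|\lambda^{b_i}-\sigma_i|<\eps$. By Bernoulli's inequality, the numbers $s_i=\lambda^{b_i}$ satisfy the hypotheses of (C5). So the integer $P(b_1,\dots,b_l)$ is zero.
\end{proof}

\section{The existence of counters}\label{S:Exist}

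We first choose the positions of the screens. Given points $z_1,\dots,z_r$, $q$, $z^*$ of $\QQ^n$, put
\[
p_j=2z_j-z_{j-1},\qquad q'=\tfrac12(z_0+q),
\]
and let $Z$ consist of all the $z_j$ and $p_j$ together with $q$, $q'$, $z^*$. An affine relation among these points is \emph{formal} if it holds when $z_1,\dots,z_r,q,z^*$ are regarded as indeterminates. We choose the points so that the following hold.
\begin{itemize}
\item[(G1)] If at most $n+1$ points of $Z$ are affinely dependent, then they are formally so.
\item[(G2)] The last coordinates of the points of $Z$ are distinct.
\item[(G3)] If $d_j$ is the multiple of $z_j-z_{j-1}$ with last coordinate $1$, then the vectors $g_i=d_{2i}-d_{2i-1}$, for $1\leq i<n$, form a basis of $E=\RR^{n-1}\times\{0\}$.
\end{itemize}
These are finitely many nonempty Zariski open conditions; for (G3), observe that the first $2n-2$ differences $z_j-z_{j-1}$ can be prescribed freely. So a rational choice exists.

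Given hyperplanes $\Pi_j$ with $\Pi_j\cap Z=\{z_j\}$, let $\beta_j$ be the central projection from $p_j$ onto $\Pi_{j-1}$. It sends $z_j$ to $z_{j-1}$. Put $\Phi=\beta_1\circ\dots\circ\beta_r$, and let $D$ be the $n\times n$ diagonal matrix with entries $\lambda,\lambda^2,\dots,\lambda^2,0$. Thus $D\gamma(s)=\gamma(\lambda s)$.

\begin{lemma}\label{L:Hol}
For all but finitely many rational $\lambda\in(0,1)$, there are rational hyperplanes $\Pi_j$, with $\Pi_j\cap Z=\{z_j\}$, that have the following property. For every neighborhood of $z_0$, there is a rational matrix, admissible on $[-2,2]^n$, whose induced map $\iota$ sends $[-2,2]^n$ into that neighborhood, sends $E\cap[-2,2]^n$ into $\Pi_0$, and satisfies $\Phi\circ\iota=\iota\circ D$.
\end{lemma}

\begin{proof}
Put $\mu_1=2^{-r}\lambda$ and $\mu_i=2^{-r}\lambda^2$ for $1<i<n$. Let $\psi_i$ be the linear form on $E$ that takes the value $\mu_i-1$ at $g_i$ and vanishes at the other basis vectors. Put
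\begin{align*}
\Pi_{2i}&=z_{2i}+E&&(0\leq i<n),\\
\Pi_{2i-1}&=z_{2i-1}+\{x+\psi_i(x)d_{2i}\mid x\in E\}&&(1\leq i<n).
\end{align*}
By (G2), $\Pi_{2i}$ contains no other point of $Z$. A point of $Z$ other than $z_{2i-1}$ has the form $z_{2i-1}+x+\tau d_{2i}$ with $x\in E$ and $\tau\neq0$. It lies on $\Pi_{2i-1}$ iff $\psi_i(x)=\tau$, which holds for at most one $\lambda$. We exclude these values.

The derivative of $\beta_j$ at $z_j$ is twice the projection along $d_j$ onto the direction space of $\Pi_{j-1}$. Hence, on $E$, the derivative of $\beta_{2i-1}\circ\beta_{2i}$ is $x\mapsto4(x+\psi_i(x)g_i)$, and that of $\beta_r$ is $x\mapsto2x$. So the derivative of $\Phi$ at $z_0$ multiplies $g_i$ by $2^r\mu_i$.

Now $\Phi$ is induced by a rational endomorphism of $\RR^{n+1}$, which we normalize so that it fixes $\tilde z_0$. Its kernel is spanned by $\tilde p_r$, and it is complementary to the range, which is spanned by the $\tilde x$ with $x\in\Pi_0$. On the range modulo $\tilde z_0$, the endomorphism acts as the derivative just computed. As $\lambda\neq1$, it is diagonalizable over $\QQ$, with eigenvalues $1,\lambda,\lambda^2,\dots,\lambda^2,0$. Take the matrix whose columns are $\tilde z_0$ and small multiples of the other eigenvectors.
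\end{proof}

Given such hyperplanes, we choose rational points $h_{j,1},\dots,h_{j,n}\in\Pi_j$ that span a simplex with $z_j$ in its relative interior. We choose them one at a time. Each new point of $\Pi_j$ is to avoid the other hyperplanes $\Pi_{j'}$, and also every flat that is spanned by points of $Z$ and earlier points and does not contain $\Pi_j$. Let $Z^+$ consist of $Z$ and all the $h_{j,i}$.

\begin{lemma}\label{L:Three}
Let $Y\subseteq Z^+\setminus\{z_j\}$ with $z_j\in\conv Y$. Then one of the following holds:
\begin{enumerate}
\item $z_j$ is interior to $\conv Y$;
\item $Y$ contains $h_{j,1},\dots,h_{j,n}$;
\item $Y$ contains $z_{j-d},p_{j-d+1},\dots,p_j$, for some $d$ with $1\leq d<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Y$ minimal. Then $Y$ is affinely independent, and $z_j$ is a convex combination of its points with positive coefficients. If $|Y|=n+1$, then (1) holds. Suppose that $|Y|\leq n$.

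If $Y\not\subseteq Z$, let $h\in\Pi_{j'}$ be the point of $Y\setminus Z$ that was chosen last. It lies in the proper flat spanned by $z_j$ and $Y\setminus\{h\}$. By the choice of $h$, that flat is $\Pi_{j'}$. Hence $j'=j$, and $Y$ consists of $n$ points of $\Pi_j$. This gives (2).

If $Y\subseteq Z$, then, by (G1) and the independence of $Y$, our convex combination is a formal relation. Comparing the coefficients of $q$ and $z^*$ shows that $q,q',z^*\notin Y$. Write $z_j=\sum\alpha_iz_i+\sum\pi_ip_i$, with $\alpha_j=0$. Comparing the remaining coefficients yields
\[
2\pi_j-\pi_{j+1}=1,\qquad\alpha_i+2\pi_i=\pi_{i+1}\quad(i\neq j).
\]
So $p_j\in Y$, and if $p_{i+1}\in Y$ with $i\neq j$, then $z_i\in Y$ or $p_i\in Y$. Since $|Y|<r$, this gives (3).
\end{proof}

\begin{proposition}\label{P:Exist}
Suppose that $P$ has a zero in positive integers. Then there are a counter $(y,\delta)$ for $P$ with rational points, nonempty finite sets $X_j\subset\QQ^n$, and an open ball $U$, with the following properties.
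\begin{enumerate}
\item The sets $\conv X_j$ and the points of $y$ satisfy~\eqref{Eq:Gamma} in $\KK(\QQ^n)$, with $\sv o=\es$.
\item Let $\Omega$ consist of the points of $y$, the points of all the $X_j$, and finitely many points of $U$. Call \emph{blocks} the sets $X_j$ and the singletons of the other points of $\Omega$. Then the blocks partition $\Omega$, they belong to $\Co(\RR^n,\Omega)$, and the convex hull of any union of blocks meets $\Omega$ in a union of blocks. No $X_j$ contains a point of $y$ or of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the numbers.} Let $(N_1,\dots,N_l)$ be the given zero, and put $\sigma_i=\lambda^{N_i}$. For $s_i>0$, the displayed inequalities in (C5) say that
\[
\frac{1-s_i}{1-\lambda}\leq b_i\leq\frac{1-s_i}{s_i(1-\lambda)}.
\]
For $s_i=\sigma_i$, both bounds tend to $N_i$ as $\lambda\to1$. So we can fix a rational $\lambda$ allowed by Lemma~\ref{L:Hol}, and then $\eps>0$, such that (C5) holds. We also fix the $\Pi_j$ and $Z^+$.

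Put $t_i=2\lambda\sigma_i/(1+\lambda)$, so that $\lambda\sigma_i<t_i<\sigma_i\leq\lambda$. For $t_i\leq s\leq t_i/\lambda$, the chord from $\gamma(\lambda s)$ to $\gamma(s)$ passes over the abscissa $t_i$ at height $t_i^2+\chi_i(s)$, where
\[
\chi_i(s)=(s-t_i)(t_i-\lambda s).
\]
This quadratic has its maximum, which is positive, at $s=\sigma_i$. Choose a rational $\kappa_i>0$ with $\chi_i(\sigma_i\pm\eps)<\kappa_i<\chi_i(\sigma_i)$, and put $\omega_i=(t_i,t_i^2+\kappa_i,0,\dots,0)$. Thus $\omega_i$ lies strictly below the chord for $s=\sigma_i$, and strictly above it if $|s-\sigma_i|\geq\eps$.

Call \emph{seeds} the following $2n-4$ points of $E$: the point $\gamma(1)$, the origin, and the unit vectors of the axes $3,\dots,n-1$ with their opposites. For a large integer $N$, let $K$ consist of the seeds, the points $\gamma(\lambda^d)$ for $0\leq d\leq N$, and $(\lambda^N,0,\dots,0)$. The point $\gamma(\lambda^{N+1})$ lies in the triangle formed by the origin, $(\lambda^N,0,\dots,0)$, and $\gamma(\lambda^N)$. It follows that $DK\subseteq\conv K$. For $N$ large enough, the affine function $\xi_2-(1+\lambda)\sigma_i\xi_1+\lambda\sigma_i^2$ is nonnegative on $K$, while it is negative at $\omega_i$. Hence $\omega_i\notin\conv K$.

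\smallskip
\emph{Step 2: the sets.} Choose $\rho>0$ so small that the balls $B(x,\rho)$, for $x\in Z^+$, are disjoint, that $B(z_j,\rho)\cap\Pi_j\subseteq\conv\{h_{j,1},\dots,h_{j,n}\}$, and that for all $Y\subseteq Z^+$ and all $j$:
\begin{itemize}
\item[(a)] if $z_j\notin\conv Y$, then $B(z_j,\rho)$ misses $\conv\bigcup_{x\in Y}B(x,\rho)$;
\item[(b)] if $z_j$ is interior to $\conv Y$, then every convex set that meets all the balls $B(x,\rho)$, for $x\in Y$, contains $B(z_j,\rho)$.
\end{itemize}
Put $U=B(z^*,\rho)$. With $\iota$ given by Lemma~\ref{L:Hol}, put
\[
X_0=X_r=\iota(K),\qquad X_{j-1}=\beta_j(X_j)\quad(j=r,\dots,2).
\]
Let the $v_i$ be the midpoints between $q$ and the images under $\iota$ of the seeds, where $v_1$ comes from $\gamma(1)$. Let $w_i$ be the midpoint between $q$ and $\iota(\omega_i)$. This completes the layout $y$.

We take the range of $\iota$ so close to $z_0$ that $X_j\subset B(z_j,\rho)$, that all $v_i$ and $w_i$ lie in $B(q',\rho)$, and that each $x\in X_j$ lies between $\beta_j(x)$ and $p_j$, as $z_j$ does. Since $\beta_1(X_1)=\iota(DK)\subseteq\conv X_0$, we obtain $X_j\subseteq\conv(X_{j-1}\cup\{p_j\})$ for all $j$. The other relations in (1) follow from $X_j\subset B(z_j,\rho)\cap\Pi_j$, from $q\notin\Pi_0$, and from $\omega_i\notin\conv K$.

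We prove (2). Every block lies in one of the balls $B(x,\rho)$, with $x\in Z^+$. The ball around $z_j$ meets $\Omega$ in $X_j$, and the balls around $p_j$ and $h_{j,i}$ meet $\Omega$ in their centers. So only the assertion about unions needs an argument. Let $W$ be a union of blocks other than $X_j$, and let $Y$ be the set of centers of the balls that meet $W$. If $z_j\notin\conv Y$, then $X_j$ misses $\conv W$, by (a). Otherwise Lemma~\ref{L:Three} applies, and $X_j\subseteq\conv W$. This follows from (b) in the first case of that lemma, and from the relations in (1) in the other two.

\smallskip
\emph{Step 3: the tolerances.} Let $s$ be as in (C4). The point $\omega_i$ lies strictly above the chord from $\gamma(\lambda s)$ to $\gamma(s)$ and strictly below the chord from $\gamma(0)$ to $\gamma(1)$. So it is interior, within $E$, to the hull of $\gamma(s)$, $\gamma(\lambda s)$, and the seeds. Hence the polytope spanned by $\iota\gamma(s)$, $\iota\gamma(\lambda s)$, $q$, and $v_1,\dots,v_{2n-4}$ contains a neighborhood of $w_i$ in the hyperplane halfway between $q$ and $\Pi_0$. It has points on both sides of that hyperplane, so $w_i$ is interior to it. As $s$ ranges over a compact set, (C4) holds for all small enough $\eta$ and $\delta$. Fix such an $\eta$.

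Condition (C1) clearly holds for small $\delta$. Suppose that (C3) fails for arbitrarily small $\delta$. Along a subsequence, the counterexamples converge to a number $s$ and points $x_j\in\Pi_j$, with $x_r\in T(s)$ and $x_j$ on the segment from $x_{j-1}$ to $p_j$. Then $x_{j-1}=\beta_j(x_j)$, so
\[
x_0=\Phi(x_r)\in\iota\bigl(\gamma(\lambda s)+[-\lambda\eta,\lambda\eta]^n\bigr).
\]
Since $\lambda\eta<\eta$, the counterexamples close to this limit satisfy the conclusion of (C3), a contradiction. Likewise, a limit of counterexamples to (C2) would be the point $\iota\gamma(1)$, which is interior to $T(1)$. Hence $(y,\delta)$ is a counter for all small enough $\delta$.
\end{proof}

\section{The undecidability theorem}\label{S:Main}

We can now prove our main result.

\begin{theorem}\label{T:Main}
Let $n\geq3$. Let $\mathcal C$ be a class of finite lattices such that
\begin{enumerate}
\item every lattice with a zero-preserving embedding into $\Co(\RR^n,\Omega)$, for some finite $\Omega\subset\QQ^n$, belongs to $\mathcal C$;
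\item every member of $\mathcal C$ embeds into $\Co(\RR^n,\Omega)$, for some $\Omega\subseteq\RR^n$.
\end{enumerate}
Then no algorithm decides whether a finite atomistic join-semidistributive lattice belongs to $\mathcal C$.
\end{theorem}

\begin{proof}
Given an integer polynomial $P$, compute the integer $m$ of Proposition~\ref{P:Cert} for $S_P$, and then all certificates for $S_P$ on $k+m$ points. List, up to isomorphism, the atomistic join-semidistributive lattices with at most $2^{k+m+r}$ elements in which $\Gamma_R$ has a proper solution for one of these certificates $R$. This finite list is computable from $P$. By Matiyasevich's theorem, it suffices to show that it contains a member of $\mathcal C$ iff $P$ has a zero in positive integers.

Embeddings preserve proper solutions. So if the list contains a member of $\mathcal C$, then $P$ has such a zero, by Proposition~\ref{P:Sound}.

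Conversely, suppose that $P$ has such a zero. Take $(y,\delta)$, the $X_j$, and $U$ from Proposition~\ref{P:Exist}. By Proposition~\ref{P:Cert}, there is $c\in(U\cap\QQ^n)^m$ such that $(y,c)$ obeys a certificate $R$. Let $\Omega$ consist of the points of $y$, of $c$, and of the $X_j$. It has at most $k+m+r$ blocks. Let $L$ be the set of those members of $\Co(\RR^n,\Omega)$ that are unions of blocks. It contains $\es$ and is closed under intersection, and by Proposition~\ref{P:Exist}(2) it is closed under joins. So $L$ is a sublattice of $\Co(\RR^n,\Omega)$, hence it is join-semidistributive and belongs to $\mathcal C$. It is atomistic, its atoms being the blocks, and it has at most $2^{k+m+r}$ elements. Finally, $\es$, the points of $(y,c)$, and the $X_j$ form a proper solution of $\Gamma_R$ in $L$. So $L$ is on the list.
\end{proof}

\begin{corollary}\label{C:NoLaws}
Let $n\geq3$, and let $\mathcal C_n$ be the class of lattices that embed into $\Co(\RR^n,\Omega)$ for some finite $\Omega$.
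\begin{enumerate}
\item There is no computable function $f$ such that every $L\in\mathcal C_n$ embeds into some $\Co(\RR^n,\Omega)$ with $|\Omega|\leq f(|L|)$.
\item There is no recursively enumerable set of first-order sentences whose finite models are exactly the members of $\mathcal C_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $L$ and $N$, one can decide by Tarski's theorem whether $L$ embeds into some $\Co(\RR^n,\Omega)$ with $|\Omega|\leq N$. With Theorem~\ref{T:Main}, this proves (1). It also shows that $\mathcal C_n$ is recursively enumerable. A set of sentences as in (2) would make the complement of $\mathcal C_n$ recursively enumerable as well.
\end{proof}

\begin{corollary}\label{C:Quasi}
Let $n\geq3$ and let $\FF$ be a subfield of $\RR$. Then the set of quasi-identities of $\Co(\FF^n)$ is not recursively enumerable, and neither is that of $\KK(\FF^n)$. In particular, neither set has a recursive basis.
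\end{corollary}

\begin{proof}
By Lemma~\ref{L:Scalars}, each of these lattices contains a copy of $\KK(\QQ^n)$ and embeds into $\Co(\RR^n)$. For each certificate $R$ in the proof of Theorem~\ref{T:Main}, form the quasi-identity with conclusion $\sv q=\sv o$ whose premises are $\Gamma_R$ and
\[
\sv q\leq\sv x_i\vee\sv x_i',\qquad\sv q\wedge\sv x_i'=\sv o\qquad(1\leq i\leq k+m),
\]
where the $\sv x'_i$ are new variables. Under these premises, $\sv x_i=\sv o$ implies $\sv q=\sv o$. So a failure of the quasi-identity yields a proper solution of $\Gamma_R$, and thus a zero of $P$. Conversely, a zero of $P$ yields a solution of some $\Gamma_R$ in $\KK(\QQ^n)$ in which $\sv o=\es$ and each $\sv x_i$ is a point $x_i$. We extend it to a failure by putting $\sv x'_i=\{2q-x_i\}$ if $x_i\neq q$, and $\sv x'_i=\es$ otherwise. Hence these finitely many quasi-identities all hold iff $P$ has no zero in positive integers.
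\end{proof}

\section{The universal theory of $\Co(\FF^n)$}\label{S:Univ}

In $\Co(\FF^n)$, meets create new points, and this allows exact arguments. Let $n\geq2$. Call a relation among convex sets \emph{expressible} if there is an existential formula in the language $(\vee,\wedge)$ that follows from the relation in $\Co(\FF^n)$ for every ordered field $\FF$, and is equivalent to it whenever $\FF\subseteq\RR$. Expressible relations are closed under conjunction and existential quantification.

\begin{lemma}\label{L:Point}
Being empty and being a singleton are expressible.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Scalars}, we may take $\FF=\RR$ when deriving these properties from our formulas. By Lemma~\ref{L:Hollow}, $O$ is empty iff $\Sigma(O,X;A_0,\dots,A_n)$ holds for some $X\neq O$ and some $A_i$. So we may use $\es$ as a constant.

Let $\varphi(X)$ say that there are $Z\neq\es$, $A$, $B$, $W_0,\dots,W_n$ satisfying the system $\Sigma(\es,Z;W_0,\dots,W_n)$ and
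\[
X\wedge\bigvee_iW_i=\es,\quad Z\leq A\vee B,\quad
(X\vee Z)\wedge(X\vee A)=X=(X\vee Z)\wedge(X\vee B).
\]
Over any ordered field, an $(n-1)$-simplex $X$ satisfies $\varphi$. Indeed, take for $Z$ a point of its hyperplane outside $X$, for the $W_i$ the vertices of a small simplex around $Z$, and for $A$, $B$ two points off the hyperplane with midpoint $Z$.

On the other hand, $\varphi(X)$ implies that $X$ lies in a hyperplane. Suppose that $X$ has an interior point $x$, and let $z\in Z$. By Lemma~\ref{L:Hollow}, $z$ is not in the closure of $X$. So the segment from $x$ to $z$ crosses the boundary of $X$ at a point $x'$ interior to $X\vee Z$. Let $f$ be a nonconstant affine function with $f\leq0$ on $X$ and $f(x')=0$. Then $f(z)>0$, so we may assume that $f(a)>0$ for some $a\in A$. For small $t>0$, the point $(1-t)x'+ta$ is interior to $X\vee Z$, and $f$ is positive there. This remains true if $x'$ is replaced by a nearby point of $X$. We obtain a point of $(X\vee Z)\wedge(X\vee A)$ outside $X$, a contradiction.

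Now consider the formula in $A_0$ which says that there are $X\neq\es$ and $A_1,\dots,A_n$ such that $\Sigma(\es,X;A_0,\dots,A_n)$ holds and $\varphi(\bigvee_{j\neq i}A_j)$ holds for $1\leq i\leq n$. Every singleton satisfies it. Conversely, if it holds, choose $a_i\in A_i$. These points span a simplex, by Lemma~\ref{L:Hollow}, and $A_0$ lies in the hyperplane of each facet through $a_0$. Hence $A_0=\{a_0\}$.
\end{proof}

It follows that being a frame is expressible. So is the relation ``these $n+1$ points lie in a hyperplane'', which means that they lie in the join of some $n$ points. By Lemma~\ref{L:Staudt}, every polynomial equation over $\QQ$ among the coordinates of points of the nonnegative orthant of a frame is expressible. From now on, we describe sets by their coordinates in a frame, which is a parameter of all formulas. For $d<n$, we identify $[0,1]^d$ with $[0,1]^d\times\{0\}^{n-d}$.

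\begin{lemma}\label{L:Elem}
Let $I=[0,1]^{n-1}$. Let $T$ be the map that replaces one coordinate $\xi_i$, with $i<n$, by an affine function $\ell(\xi_1,\dots,\xi_{n-1})$ whose coefficients are given rational polynomials in $\alpha\in[0,1]$. Then the relation ``$X\subseteq I$ and $X'=I\cap T(X)$'' among $X$, $X'$, and the point $(\alpha,0,\dots,0)$ is expressible.
\end{lemma}

\begin{proof}
Choose an integer $N\geq2$ with $|\ell|\leq N-1$ on $I$ for all $\alpha$. Let $f_0$ be the identity on $I$. Obtain $f_1(\xi)$ from $f_0(\xi)$ by raising the $n$th coordinate to $\ell(\xi)+N$. Obtain $f_2(\xi)$ from $f_1(\xi)$ by raising the $i$th coordinate to the same value, and $f_3(\xi)$ from $f_2(\xi)$ by raising the $n$th coordinate to $2N$. The polytopes $f_1(I)$, $f_2(I)$, $f_3(I)$ are joins of expressible points. They lie in the hyperplanes $\xi_n=\ell+N$, $\xi_i=\xi_n$, and $\xi_n=2N$, respectively, and each of these is transversal to the direction $e_j$ of the corresponding step. Hence
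\[
f_\nu(X)=(f_{\nu-1}(X)\vee e_j)\wedge f_\nu(I).
\]
So $f_3(X)$ is expressible, and it is the translate of $T(X)$ by a fixed vector $v$. The case $\ell=\xi_i$ shows that $X'+v$ is expressible for $X'\subseteq I$. It remains to require that $X'+v=(I+v)\wedge f_3(X)$.
\end{proof}

\begin{theorem}\label{T:Field}\hfill
\begin{enumerate}
\item For $n\geq2$, the universal theories of $\Co(\QQ^n)$ and $\Co(\RR^n)$ differ.
\item For $n\geq3$, there is a universal sentence that holds in $\Co(\FF^n)$, for a totally ordered division ring $\FF$, iff $\FF=\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The existence of a frame and a point with $2\xi_1^2=1$ is expressible.

(2) For a scalar $\beta$, the affine map $T_\beta(\xi_1,\xi_2)=(\xi_1+\beta,\xi_2+2\beta\xi_1+\beta^2)$ sends $\gamma(s)$ to $\gamma(s+\beta)$. For a convex set $X\subseteq[0,1]^2$, let $\tau_\beta(X)$ be obtained by changing first the second and then the first coordinate in this way, intersecting with $[0,1]^2$ after each step. By Lemma~\ref{L:Elem}, the following statement is expressible: there are a frame, a scalar $\alpha$ with $0<\alpha<1$, and a convex set $X\subseteq[0,1]^2$ such that
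\[
\gamma(\alpha)\in X,\qquad\gamma(0)\notin X,\qquad
\tau_\alpha(X)\subseteq X,\qquad\tau_{\alpha-1}(X)\subseteq X.
\]
Over $\QQ$, such a set $X$ would contain $\gamma(s)$ for the fractional part $s$ of every positive multiple of $\alpha$, and hence $\gamma(0)$. So our existential sentence fails in $\Co(\QQ^n)$.

If $\FF\neq\QQ$, choose a positive $a\in\FF\setminus\QQ$ and put $\alpha=a(1+a)^{-1}$. Over the field $\QQ(\alpha)$, the set
\[
X=[0,1]^2\cap\conv\{\gamma(i+j\alpha)\mid i,j\in\ZZ,\ j\geq1\}
\]
has the required properties; it omits $\gamma(0)$ because $(i+j\alpha)^2>0$. So the sentence holds in $\Co(\QQ(\alpha)^n)$, and thus, by Lemma~\ref{L:Scalars}, in $\Co(\FF^n)$. Its negation is as required.
\end{proof}

For the next result we use a theorem of D. Harel~\cite{Ha}. It states that the following problem is $\Sigma^1_1$-complete: given a finite set of Wang tiles and a tile $t_0$ among them, is there a tiling of the quadrant $\omega\times\omega$ in which $t_0$ occurs infinitely often in the bottom row?

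\begin{theorem}\label{T:Pi11}
For $n\geq4$, the universal theories of $\Co(\QQ^n)$ and $\Co(\RR^n)$ are $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
A quantifier-free lattice formula is a first-order property of the ordered field expanded by predicates for the convex sets. So the existential theory of $\Co(\QQ^n)$ is $\Sigma^1_1$. By the L\"owenheim--Skolem theorem and Lemma~\ref{L:Scalars}, an existential sentence holds in $\Co(\RR^n)$ iff it holds in $\Co(\FF^n)$ for some countable Archimedean field $\FF$. This condition is $\Sigma^1_1$ as well.

Now let an instance of Harel's problem be given. Put $I=[0,1]^2$, and let $I'$ be the face $\xi_3=1$ of $[0,1]^3$. Consider the diagonal maps
\[
A=\mathrm{diag}(\tfrac12,\tfrac14),\qquad B=\mathrm{diag}(\tfrac13,\tfrac19),\qquad
A'=\mathrm{diag}(\tfrac12,\tfrac14,2),
\]
and the pairwise distinct points $g_{ij}=A^iB^j\gamma(1)=\gamma(2^{-i}3^{-j})$. We ask for convex sets $G$, $G'$, $Z$, $X_t\subseteq I$, with $t$ ranging over the tiles, and $W'\subseteq W\subseteq[0,1]^3$, such that:
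\begin{itemize}
\item[(a)] $G=\gamma(1)\vee AG\vee BG=\bigvee_tX_t$;
\item[(b)] $\gamma(1)\notin Z$, $\ Z\wedge AI\leq AZ$, and $Z\wedge BI\leq BZ$;
\item[(c)] $AX_t\wedge X_{t'}\leq Z$ if $t'$ may not follow $t$ horizontally, and $BX_t\wedge X_{t'}\leq Z$ if $t'$ may not follow $t$ vertically;
\item[(d)] $\gamma(1)\vee AG'\leq G'\leq W$, $\ W'\wedge I=\es$, and $(G'\vee e_3)\wedge I'\leq W'\vee e_3$;
\item[(e)] $[0,1]^3\cap A'\bigl(W\wedge(e_3\vee\bigvee_{t\neq t_0}X_t)\bigr)\leq W$, and $W\wedge I'\leq Z\vee e_3$.
\end{itemize}
By Lemma~\ref{L:Elem}, the existence of such sets is expressible, by a sentence computable from the instance. We show that, over $\QQ$ and over $\RR$, they exist iff the required tiling does.

Suppose that the sets exist. By (a), $G$ contains all the $g_{ij}$. The infimum $\mu$ of the concave function $\xi_2-\xi_1^2$ on $G$ satisfies $\mu\geq\min\{0,\mu/4,\mu/9\}$, so $\mu\geq0$. Hence $g_{ij}$ is an extreme point of $G$, and it belongs to some $X_t$. Put such a tile $t$ at $(i,j)$. By (b), no $g_{ij}$ lies in $Z$. So, by (c), we have a tiling. By (d), the fiber of $W$ over each $g_{i0}$ contains an interval $[0,\theta_i]$ with $\theta_i>0$. Suppose that $t_0$ does not occur in the bottom row from position $i$ on. By (e), the fiber over $g_{i+d,0}$ contains $[0,\min\{1,2^d\theta_i\}]$ for all $d$. For large $d$, the second part of (e) gives $g_{i+d,0}\in Z$, a contradiction.

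Conversely, let a tiling of the required kind be given. Let $G$, $G'$, and $X_t$ be the convex hulls of all the $g_{ij}$, of the $g_{i0}$, and of the $g_{ij}$ that carry the tile $t$, respectively. Put $Z=\{\xi\in I\mid\xi_2>\xi_1^2\}$. Let $d_i\geq0$ be least such that $t_0$ occurs at $(i+d_i,0)$, and put
\[
W=\bigl(Z\times[0,1]\bigr)\cup\bigcup_i\bigl(\{g_{i0}\}\times[0,2^{-d_i})\bigr),
\qquad W'=W\setminus I.
\]
These sets are convex, by the strict convexity of the parabola. Conditions (a), (b), and (d) are immediate. Condition (c) holds because the only points of $G$ outside $Z$ are the extreme points $g_{ij}$. Condition (e) holds because $AZ\subseteq Z$ and $d_{i+1}=d_i-1$ whenever the tile at $(i,0)$ is not $t_0$.
\end{proof}

\section{Bounded closed convex sets}\label{S:Banach}

Problem~4 of~\cite{WS} asks whether the lattices of bounded closed convex subsets of real Banach spaces contain all lattices. In such a lattice, the join is the closed convex hull. The next result shows that the five-element modular nondistributive lattice $M_3$ is already a counterexample. No compactness is assumed.

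\begin{theorem}\label{T:Banach}
The lattice of all bounded closed convex subsets of a real Banach space is join-semidistributive.
\end{theorem}

\begin{proof}
Let $A\vee B=A\vee C$. We may assume that the three sets are nonempty. Let $x_0\in B$ and $\eps>0$; it suffices to show that $x_0$ has distance at most $\eps$ from $A\vee(B\wedge C)$. Choose inductively $a_i\in A$, $t_i\in[0,1]$, and points $x_{i+1}$, alternately in $C$ and in $B$, such that
\[
\|x_i-(1-t_i)a_i-t_ix_{i+1}\|<2^{-i-1}\eps.
\]
Put $\theta_i=t_0\cdots t_{i-1}$. Then $x_0$ has distance less than $\eps$ from $(1-\theta_i)A+\theta_ix_i$, for every $i$. If $\theta_i\to0$, then $x_0$ has distance at most $\eps$ from $A$, as the sets are bounded. Otherwise, $\sum(1-t_i)$ converges. Since
\[
\|x_i-x_{i+1}\|\leq(1-t_i)\|a_i-x_{i+1}\|+2^{-i-1}\eps,
\]
the sequence $(x_i)$ then converges. Its limit $x$ belongs to $B\cap C$, and $x_0$ has distance at most $\eps$ from $A\vee\{x\}$.
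\end{proof}

\section{Open problems}\label{S:Pbs}

The polytopes used in Corollary~\ref{C:Quasi} may generate an infinite sublattice of $\KK(\QQ^n)$. So our method does not answer the following question.

\begin{problem}
For fixed $n\geq3$, is it decidable whether a finite lattice embeds into $\Co(\RR^n)$, or into $\KK(\RR^n)$?
\end{problem}

Our screens must contain a parabola, which excludes the plane.

\begin{problem}
Is it decidable whether a finite lattice embeds into $\Co(\RR^2,\Omega)$ for some finite $\Omega$? Is the universal theory of $\Co(\RR^2)$ decidable?
\end{problem}

The universal theories of $\Co(\QQ^3)$ and $\Co(\RR^3)$ are undecidable, by Corollary~\ref{C:Quasi}, but the proof of Theorem~\ref{T:Pi11} needs a fourth dimension.

\begin{problem}
Does Theorem~\ref{T:Pi11} hold for $n=3$?
\end{problem}

\end{document}
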